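# Proton-Proton Inelasticity with an Unknown Phase: Convolution Models and the Hollowness Effect

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine which properties of the proton-proton on-shell optical potential survive our ignorance of the phase of the elastic amplitude. We prove that every convolution model obeys $\pi\langle b^2\rangle_{\rm in}/\sigma_{\rm in}\ge 3481/4050\simeq0.86$, and that this constant cannot be raised above $8/9$. The LHC data bound the same ratio from above by $0.76$–$0.80$. The phase enters only through its slope at $t=0$, which at 13 TeV would have to exceed about $7\ {\rm GeV}^{-2}$ to rescue such models. We also derive a sharp test of 3D hollowness which needs the amplitude at a single impact parameter. The 13 TeV TOTEM data pass it for an arbitrary phase in the dip-bump region, provided the phase in the diffraction cone is small on average.

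## 1 Introduction

The geometric picture of high energy scattering has always rested on a quantity which is not measured. Experiments provide the modulus of the elastic amplitude, whereas the passage to the impact parameter also needs its phase, which Coulomb interference constrains only near $t=0$. This mattered little at the ISR. At the LHC central collisions are almost black, and the shape of the inelasticity profile has become a delicate issue.

Ruiz Arriola and Broniowski [1] obtained the on-shell optical potential from the inelasticity profile by an Abel inversion. Using a fit to the 7 TeV data they found a central depletion, the *hollowness*. Since a folding of identical densities peaks at the origin, they concluded that convolution models fail. The argument was extended to finite range kernels in Ref. [2], and the 3D hollow was found to persist for three prescriptions for the phase [3]. At 13 TeV a 2D hollow was reported from Lévy imaging [4], and a dynamical mechanism has been proposed in terms of hot spots [5]. On the other hand, a suitable real part removes the 2D effect [3, 6], and it has been stressed that elastic data alone cannot settle the matter [7]. In all these analyses the phase is specified at every $t$, so the exclusion of convolution models inherits that choice.

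Here we replace the reconstruction by inequalities, in the spirit of MacDowell and Martin [8]. Our main result excludes convolution models from forward data, with no fit of the amplitude and no appeal to hollowness. The unknown phase function is reduced to one number. We then establish the hollow itself for an explicit infinite-dimensional class of phases.

## 2 Amplitudes and moments

As in Ref. [1] we neglect spin and the ${\cal O}(s^{-1})$ corrections to the impact parameter representation. With $p$ the CM momentum and $t=-\vec q^{\,2}$,

$$
f(s,t)=\frac{ip}{2\pi}\int d^2b\,\Gamma(b)\,e^{i\vec q\cdot\vec b}=i|f|\,e^{-i\phi(t)},\qquad \frac{d\sigma_{\rm el}}{dt}=\frac{\pi}{p^2}|f|^2 . \tag{1}
$$

The forward ratio of the real to the imaginary part is $\rho=\tan\phi(0)$. We assume that $\Gamma$ is continuous, that $(1+b^2)\Gamma$ is integrable, and that the mean momentum transfer $\langle|t|\rangle$ of elastic events is finite. Unitarity requires

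$$
n_{\rm in}(b)=2\,{\rm Re}\,\Gamma-|\Gamma|^2=1-|1-\Gamma|^2,\qquad 0\le n_{\rm in}\le1 . \tag{2}
$$

The integrals of $2\,{\rm Re}\,\Gamma$, $|\Gamma|^2$ and $n_{\rm in}$ over the plane are $\sigma_T$, $\sigma_{\rm el}$ and $\sigma_{\rm in}$, respectively.

We characterize the profile by the dimensionless ratio

$$
\kappa=\frac{\pi\langle b^2\rangle_{\rm in}}{\sigma_{\rm in}},\qquad \langle b^2\rangle_{\rm in}=\frac1{\sigma_{\rm in}}\int d^2b\;b^2\,n_{\rm in}(b). \tag{3}
$$

It equals $1/2$ for a black disk and $1$ for a Gaussian with $n_{\rm in}(0)=1$. An upper bound on $\kappa$ follows from standard relations for the mean squared impact parameters (cf. Ref. [9]). Expanding Eq. (1) at small $q$ gives

$$
\int d^2b\;b^2\,2\,{\rm Re}\,\Gamma=2B_I\sigma_T,\qquad 
B_I\equiv2\frac{d\ln{\rm Im}f}{dt}\Big|_{t=0}=B+2\rho\,\frac{d\phi}{d|t|}\Big|_{t=0}, \tag{4}
$$

where $B$ is the forward slope of $d\sigma_{\rm el}/dt$. For the elastic term, partial integration gives $\sigma_{\rm el}=-{\rm Re}\int d^2b\,\Gamma^*\,\vec b\cdot\nabla\Gamma$, and the Parseval identity gives $\int d^2b\,|\nabla\Gamma|^2=\sigma_{\rm el}\langle|t|\rangle$. The Schwarz inequality then yields the uncertainty relation $\int d^2b\,b^2|\Gamma|^2\ge\sigma_{\rm el}/\langle|t|\rangle$, whatever the phase. Hence

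$$
\kappa\le\kappa_+\equiv\frac{\pi}{\sigma_{\rm in}^2}\left(2B_I\sigma_T-\frac{\sigma_{\rm el}}{\langle|t|\rangle}\right). \tag{5}
$$

The only unmeasured quantity in $\kappa_+$ is the slope of the phase at $t=0$, and it comes multiplied by the small number $\rho$.

## 3 The on-shell optical potential and convolution models

Let $w(r)=-(M_N/p)\,{\rm Im}\,W(r)$ be the density of inelasticity associated with the on-shell optical potential $W$. It is the spherically symmetric function defined by [1, 2]

$$
n_{\rm in}(b)=\int_{-\infty}^{\infty}dz\;w\big(\sqrt{b^2+z^2}\,\big). \tag{6}
$$

Its Fourier transform is the overlap function of Van Hove [10],

$$
G(q)=\int d^3x\;w\,e^{i\vec q\cdot\vec x}=\int d^2b\;n_{\rm in}(b)\,J_0(qb). \tag{7}
$$

In the convolution models of Refs. [1, 2] two identical densities $D$ are folded with a contact or positive definite kernel $v$,

$$
w(r)=\int d^3x\,d^3x'\;D(\vec x+\vec r/2)\,v(\vec x-\vec x')\,D(\vec x'-\vec r/2), \tag{8}
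$$

so that $G=|\tilde D|^2\,\tilde v\ge0$. The same sign results from folding wave functions, from folding in the transverse plane, and from incoherent sums of such terms. We cover all these cases by assuming only

$$
G(q)\ge0\quad\text{for all }q. \tag{9}
$$

A continuous integrable function with a non-negative Fourier transform is recovered pointwise by Fourier inversion. Thus, for any $Q>0$,

$$
n_{\rm in}(0)=\frac1{4\pi}\int_0^\infty dq^2\,G(q)\ \ge\ \frac{Q^2}{4\pi}\int_0^1du\;G(Q\sqrt u). \tag{10}
$$

We bound the last integral by using the positivity of $n_{\rm in}$ as well. Playing the signs of a function and of its transform against each other is an idea borrowed from sphere packing bounds [11], where quadrature formulas are a known tool [12]. A related extremal problem for such functions is treated in Ref. [13]. In Sec. 4 we show that, for all $z\ge0$,

$$
\int_0^1du\,J_0(z\sqrt u)\ \ge\ a_0-a_1\frac{z^2}{4}+\sum_{i=1}^4\beta_i\,J_0(z\sqrt{u_i}),\qquad a_0=\frac{59}{675},\quad a_1=\frac1{450}, \tag{11}
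$$

with fixed nodes $0<u_i<1$ and weights $\beta_i>0$. Setting $z=Qb$, multiplying by $n_{\rm in}(b)\ge0$ and integrating over the plane, we get

$$
\int_0^1du\;G(Q\sqrt u)\ \ge\ \sigma_{\rm in}\Big(a_0-\frac{a_1}{4}Q^2\langle b^2\rangle_{\rm in}\Big)+\sum_i\beta_i\,G(Q\sqrt{u_i}). \tag{12}
$$

The sum is non-negative by Eq. (9) and may be dropped. With the choice $Q^2=2a_0/(a_1\langle b^2\rangle_{\rm in})$, Eq. (10) becomes $n_{\rm in}(0)\ge a_0^2/(4a_1\kappa)$. Since $n_{\rm in}(0)\le1$, every convolution model obeys

$$
\boxed{\ \kappa\ \ge\ \kappa\,n_{\rm in}(0)\ \ge\ \frac{3481}{4050}=0.8595\ldots\ } \tag{13}
$$

Together with Eq. (5), this is a condition on forward quantities:

$$
B_I\ \ge\ B_I^{\min}\equiv\frac1{2\sigma_T}\left(\frac{3481}{4050}\,\frac{\sigma_{\rm in}^2}{\pi}+\frac{\sigma_{\rm el}}{\langle|t|\rangle}\right). \tag{14}
$$

If Eq. (14) fails, the overlap function must change sign, and no density and kernel in Eq. (8) can reproduce the data.

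Little room is left to improve the constant. Take $D\propto(R^2-r^2)_+^{1/2}$ with a contact kernel, where $x_+=\max(x,0)$. Its transverse projection is the parabola $(1-b^2/R^2)_+$, familiar from Epanechnikov's variational problem [14]. Normalizing to $n_{\rm in}(0)=1$ gives $\sigma_{\rm in}=3\pi R^2/4$ and $\langle b^2\rangle_{\rm in}=2R^2/3$, hence $\kappa=8/9$. This profile comes from the unitary amplitude $\Gamma=1-\sqrt{1-n_{\rm in}}$. The optimal constant therefore exceeds ours by less than $3.5\%$.

## 4 The quadrature inequality

We now prove Eq. (11). The polynomial

$$
P(u)=1-\tfrac{28}{3}u+28u^2-\tfrac{168}{5}u^3+14u^4 \tag{15}
$$

is orthogonal to $1,u,u^2,u^3$ on $[0,1]$ with the weight $u^2$. We take its zeros as the nodes $u_i$, and write the corresponding positive Gauss weights as $\beta_iu_i^2$. From Table 25.8 of Ref. [15],

$$
\begin{aligned}
u_i&=0.20415,\ \ 0.48295,\ \ 0.76140,\ \ 0.95150,\\
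\beta_i&=0.24839,\ \ 0.29426,\ \ 0.24746,\ \ 0.12248 .
\end{aligned} \tag{16}
$$

Any polynomial $F$ of degree at most 9 equals $F(0)+uF'(0)+u^2g(u)$ with $\deg g\le7$, and the Gauss rule integrates the last term exactly. Hence, with $a_0=1-\sum\beta_i$ and $a_1=\frac12-\sum\beta_iu_i$, the functional

$$
E[F]=\int_0^1F\,du-a_0F(0)-a_1F'(0)-\sum_i\beta_iF(u_i) \tag{17}
$$

vanishes on these polynomials. The choices $F=uP$ and $F=P$ give the exact values

$$
a_1=\int_0^1uP\,du=\frac1{450},\qquad a_0=\int_0^1P\,du+\frac{28}{3}a_1=\frac1{15}+\frac{14}{675}=\frac{59}{675}.
$$

Equation (11) states that $E[F]\ge0$ for $F(u)=J_0(z\sqrt u)$. We treat small and large $z$ separately.

Let first $z\le20.8$. Subtracting from $F$ its Hermite interpolant with double nodes at $0,u_1,\dots,u_4$, we obtain

$$
E[F]=\frac1{14^2}\int_0^1du\;u^2P(u)^2\,F[0,0,u_1,u_1,\dots,u_4,u_4,u], \tag{18}
$$

where the square bracket is a divided difference. By the Hermite-Genocchi formula [16], this divided difference is $1/10!$ times the average of $F^{(10)}$ over uniformly distributed convex combinations of its eleven arguments. Thus $E[F]$ is a positive multiple of $\langle F^{(10)}(\xi)\rangle$, for a random variable $\xi\in[0,1]$ whose distribution does not depend on $F$. Since $\sum u_i=12/5$ and $\int u^3P^2du/\int u^2P^2du=31/60$, its mean is

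$$
\langle\xi\rangle=\frac1{11}\Big(\frac{24}{5}+\frac{31}{60}\Big)=\frac{29}{60}. \tag{19}
$$

Let $\Lambda_m(y)=m!\,(2/y)^mJ_m(y)$, let $j_m$ be the first positive zero of $J_m$, and put $\lambda(x)=\Lambda_{10}(\sqrt x)$. The Bessel recurrences give

$$
F^{(10)}(u)=\frac{(z/2)^{20}}{10!}\,\lambda(z^2u),\qquad \lambda'(x)=-\frac{\Lambda_{11}(\sqrt x)}{44},\qquad \lambda''(x)=\frac{\Lambda_{12}(\sqrt x)}{2112}. \tag{20}
$$

As $j_{10}<j_{11}<j_{12}$, the function $\lambda$ is decreasing and convex on $[0,j_{11}^2]$. At $j_{11}^2$ it has a negative minimum. This minimum is global, because the equation $\Lambda_{10}''+(21/y)\Lambda_{10}'+\Lambda_{10}=0$ makes $\Lambda_{10}^2+\Lambda_{10}'^{\,2}$ non-increasing.

It follows that $\lambda(\min(x,j_{11}^2))$ is a convex minorant of $\lambda$. Jensen's inequality then gives

$$
\langle\lambda(z^2\xi)\rangle\ge\lambda(29z^2/60)\ge0\qquad\text{if}\quad 29z^2/60\le j_{10}^2 . \tag{21}
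$$

With $j_{10}=14.4755\ldots$ the condition holds for $z\le20.8$.

For $z\ge20.8$ we use the explicit form

$$
E[F]=\frac{z^2}{1800}-\frac{59}{675}+\frac{2J_1(z)}{z}-\sum_i\beta_iJ_0(z\sqrt{u_i}) \tag{22}
$$

and the standard bound $|J_0(y)|\le\sqrt{2/(\pi y)}$. We also have $|J_1(z)|<0.19$ in this range, since $J_0^2+J_1^2$ is non-increasing and $|J_1|=0.1877$ at the zero $18.071$ of $J_0$.

If $20.8\le z\le26$, then $z\sqrt{u_1}$ lies between the consecutive zeros $8.654$ and $11.792$ of $J_0$, where $J_0<0$. The term $i=1$ in Eq. (22) is then positive and may be dropped. Using $\sum_{i\ge2}\beta_iu_i^{-1/4}<0.743$,

$$
E[F]>0.1529-0.0183-0.743\times0.175>0 .
$$

If $z\ge26$ we keep all four terms, with $\sum_i\beta_iu_i^{-1/4}<1.112$, and find

$$
E[F]>0.288-0.015-1.112\times0.157>0 .
$$

This completes the proof of Eq. (11), and hence of Eqs. (13) and (14).

## 5 The hollowness criterion

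We call the potential *hollow* if $w(r)$ fails to be non-increasing. For a function with a single hump this means that the maximum is away from the origin, as in Ref. [1].

A non-increasing $w$ vanishing at infinity is a superposition of uniform balls. Projecting each ball with Eq. (6),

$$
n_{\rm in}(b)=\int d\mu(R)\,\big(1-b^2/R^2\big)_+^{1/2},\qquad d\mu=-2R\,dw(R)\ge0 . \tag{23}
$$

The total mass of $\mu$ is $n_{\rm in}(0)\le1$. We complete $\mu$ to a probability measure by adding mass at $R=0$, which contributes nothing at $b>0$. Then

$$
\sigma_{\rm in}=\frac{2\pi}{3}\langle R^2\rangle,\qquad \sigma_{\rm in}\langle b^2\rangle_{\rm in}=\frac{4\pi}{15}\langle R^4\rangle . \tag{24}
$$

Since $\langle R^4\rangle\ge\langle R^2\rangle^2$, the absence of a hollow implies $\kappa\ge3/5$, with equality for a single ball with $n_{\rm in}(0)=1$. This is much weaker than Eq. (13): a potential may have no hollow and still not be a convolution.

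A stronger test is local in $b$. The function $g(X)=(1-b^2/X)_+^{1/2}$ is concave for $X\ge b^2$, and its tangent from the origin touches it at $X=3b^2/2$. Its least concave majorant therefore coincides with $g$ for $X\ge3b^2/2$. Applying Jensen's inequality to Eq. (23) with $X=R^2$, we find that without a hollow

$$
\boxed{\ n_{\rm in}(b)\le\Big(1-\frac{2\pi b^2}{3\sigma_{\rm in}}\Big)^{1/2}\qquad\text{for}\quad\pi b^2\le\sigma_{\rm in}\ } \tag{25}
$$

The same ball saturates this bound. Unlike the Abel inversion, the test involves no derivative of the profile and only one impact parameter, so the effect of the phase is easy to control.

To this end we invert Eq. (1),

$$
\Gamma(b)=\int_0^\infty d|t|\;K(t)\,e^{-i\phi(t)},\qquad K(t)=\frac{J_0(b\sqrt{|t|})}{2\sqrt\pi}\Big(\frac{d\sigma_{\rm el}}{dt}\Big)^{1/2}, \tag{26}
$$

and split the integral at a value $t_c$ below the first zero of $J_0$. The two numbers

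$$
C=\int_0^{t_c}d|t|\,K,\qquad T=\int_{t_c}^\infty d|t|\,|K| \tag{27}
$$

depend only on the cross section. Let $\langle\cdot\rangle_c$ denote the average over $|t|\le t_c$ with the positive weight $K/C$. For any phase at $|t|>t_c$ we have $|1-\Gamma|\le|1-C\langle e^{-i\phi}\rangle_c|+T$. By Eqs. (2) and (25), the potential is hollow whenever

$$
\big|1-C\langle e^{-i\phi}\rangle_c\big|+T<S_*\equiv\left[1-\Big(1-\frac{2\pi b^2}{3\sigma_{\rm in}}\Big)^{1/2}\right]^{1/2}. \tag{28}
$$

In terms of $\phi_{\rm rms}^2=\langle\phi^2\rangle_c$, the Schwarz inequality and $\cos\phi\ge1-\phi^2/2$ give

$$
\big|1-C\langle e^{-i\phi}\rangle_c\big|^2\le(1-C)^2+C\phi_{\rm rms}^2 . \tag{29}
$$

## 6 Numerical results and discussion

The numbers below follow by elementary arithmetic from published values. Table 1 confronts Eq. (13) with the data. An exponential cone has $\langle|t|\rangle=1/B$, and the 13 TeV distribution agrees with this value within a few percent. We use the more conservative $\langle|t|\rangle=1.1/B$ throughout.

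**Table 1.** Cross sections in mb and slopes in ${\rm GeV}^{-2}$. The bound $\kappa_+$ is evaluated at $B_I=B$. Its errors are indicative: they combine in quadrature the error of $B$ and a common normalization error with $\sigma_{\rm el}\propto\sigma_T^2$. Convolution models need $\kappa_+\ge0.8595$, i.e., $B_I\ge B_I^{\min}$.

| Data | $\sigma_T$ | $\sigma_{\rm el}$ | $\sigma_{\rm in}$ | $B$ | $\kappa_+$ | $B_I^{\min}$ |
|---|---|---|---|---|---|---|
| ISR, 23.4 GeV (from [2]) | 38.9 | 6.7 | 32.2 | 11.8 | 1.00 | 10.3 |
| TOTEM, 7 TeV [17] | 98.6 ± 2.2 | 25.4 | 73.2 | 19.9(3) | 0.791(14) | 21.4 |
| ATLAS, 7 TeV [18] | 95.35 ± 1.36 | 24.00 | 71.34 | 19.73(29) | 0.801(13) | 21.0 |
| ATLAS, 8 TeV [18] | 96.07 ± 0.92 | 24.33 | 71.73 | 19.74(24) | 0.798(10) | 21.1 |
| ATLAS, 13 TeV [19] | 104.68 ± 1.09 | 27.27 | 77.41 | 21.14(13) | 0.797(6) | 22.6 |
| TOTEM, 13 TeV [20] | 110.6 ± 3.4 | 31.0 | 79.5 | 20.36(19) | 0.761(11) | 22.7 |

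The ISR data satisfy the bound, whereas all five LHC sets violate it, in spite of the different normalizations of the two experiments. A convolution model would need a probability of inelastic collision at $b=0$ of at least $1.07$–$1.13$. The cleanest entry is ATLAS at 13 TeV, where $B$ is the $t=0$ slope of a fit which allows for curvature of the cone.

It remains to consider the difference $B_I-B$ in Eq. (4). If $|\phi|$ does not grow as one leaves $t=0$, then $B_I\le B$ and the violation can only increase. The growing phase $\tan\phi=\rho/(1-t/t_{\rm dip})$ considered in Ref. [2] adds about $0.04\ {\rm GeV}^{-2}$ to $B$. To reach $B_I^{\min}$ with the ATLAS value $\rho=0.098$ one would need

$$
\frac{d\phi}{d|t|}\Big|_{t=0}\ge\frac{22.6-21.14}{2\times0.098}\ {\rm GeV}^{-2}>7\ {\rm GeV}^{-2}. \tag{30}
$$

At this rate the phase would double by $|t|\simeq0.014\ {\rm GeV}^2$. Short of such a forward slope, *no behavior of the phase at $t\neq0$ can rescue a convolution model*.

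The onset is easily estimated. For an exponential cone with $B_I=B$ and $\rho^2$ neglected, Eq. (5) gives $\kappa_+=(2-x)/[16x(1-x)^2]$ with $x=\sigma_{\rm el}/\sigma_T$. This falls below $0.8595$ at $x\simeq0.21$, between the ISR and LHC values.

We turn to the hollow, using the TOTEM data at 13 TeV with $b=3\ {\rm GeV}^{-1}=0.59$ fm and $t_c=0.3\ {\rm GeV}^2$. For $\sigma_{\rm in}=79.5$ mb, Eq. (28) gives $S_*=0.217$. The input is collected in Table 2. In its units the factor $1/(2\sqrt\pi)$ in Eq. (26) becomes $0.4521$.

**Table 2.** The 13 TeV cross section in ${\rm mb}/{\rm GeV}^2$, with $|t|$ in ${\rm GeV}^2$. The first entry is the optical point for $\rho=0.10$, and the next five are read off from the tables of Ref. [21]. The last three use the modulus, but not the phase, of the fit of Ref. [22].

| $\lvert t\rvert$ | 0 | 0.05 | 0.10 | 0.15 | 0.20 | 0.25 | 0.30 | 0.35 | 0.40 |
|---|---|---|---|---|---|---|---|---|---|
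| $d\sigma_{\rm el}/dt$ | 631 | 226.8 | 81.5 | 29.65 | 10.55 | 3.64 | 1.17 | 0.34 | 0.086 |
| $J_0(b\sqrt{\lvert t\rvert})$ | 1 | 0.891 | 0.787 | 0.690 | 0.598 | 0.512 | 0.431 | 0.355 | 0.283 |

Simpson's rule gives $C=0.876$, with a discretization error of about $0.001$, and we take $C=0.875$. The integral of $|J_0|\,(d\sigma_{\rm el}/dt)^{1/2}$ which defines $T$ has three parts.

- For $0.3\le|t|\le0.4$, Table 2 gives $0.023$.
- For $0.4\le|t|\le1$ the fit [22] has $d\sigma_{\rm el}/dt<0.09$, and $\int|J_0|\,d|t|=0.084$. The contribution is at most $0.0252$.
- For $|t|\ge1$ we have $|J_0|\le0.403$, and the fit gives $\int(d\sigma_{\rm el}/dt)^{1/2}d|t|<0.052$. We assume the bound $0.06$, to allow for the far tail, which is poorly fitted above $2\ {\rm GeV}^2$ and unmeasured above $4\ {\rm GeV}^2$. The contribution is at most $0.0242$.

Thus $T\le0.033$, and the potential is hollow whenever $|1-0.875\,\langle e^{-i\phi}\rangle_c|<0.184$. By Eq. (29) it suffices that

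$$
\phi_{\rm rms}\le0.14\quad\text{on}\quad|t|\le0.3\ {\rm GeV}^2,\qquad \phi\ \text{arbitrary at larger }|t|. \tag{31}
$$

This class contains the constant phase with $\rho=0.10$ and the growing phase mentioned above, for which $\phi_{\rm rms}=0.12$. It also contains any modification of them in the dip-bump region, where the phase is least known. If the real part changes sign in the cone so that $\langle\sin\phi\rangle_c=0$, the left side of Eq. (28) is at most $1-C+C\phi_{\rm rms}^2/2+T$, and $\phi_{\rm rms}\le0.36$ is enough.

The margin here is smaller than for Eq. (13). Lowering $d\sigma_{\rm el}/dt$ by its $5.5\%$ normalization error changes $0.14$ in Eq. (31) to $0.12$. Lowering it by $10\%$, roughly to the ATLAS normalization, gives $0.09$. We have not proved hollowness for all phases, and the LHC values of $\kappa_+$ are too large for the condition $\kappa\ge3/5$ to do so.

## 7 Conclusions

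The failure of convolution models at the LHC, first inferred from the hollow of a fitted amplitude, does not depend on that hollow. It follows from unitarity, the forward data and a weak restriction on the slope of the phase at $t=0$. The underlying inequality is within $3.5\%$ of the best possible, and its violation means that the Van Hove overlap function changes sign. It applies to any folding of the inelasticity itself. It does not constrain models in which the folding is done in the eikonal, nor multiple scattering models such as that of Ref. [5].

The 3D hollow is a finer property. We have reduced it to a sharp test at one impact parameter, which the 13 TeV TOTEM data pass without any knowledge of the phase beyond $|t|=0.3\ {\rm GeV}^2$. Whether a large phase inside the diffraction cone can fill the hollow without violating unitarity remains open.
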